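\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\mathbf N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Generic shock formation for large data]{Generic shock formation for large data in 2D Euler with azimuthal symmetry and entropy}
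\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first singularity of the non-isentropic 2D Euler equations in azimuthal symmetry, for arbitrary smooth non-vacuous data and every $\gamma>1$. If the radial velocity stays in $L^1_tL^\infty_\theta$ up to a finite blowup time, then the solution stays bounded and away from vacuum, and its gradient blows up at the Burgers rate. The data for which this happens form an open set. We prove that on an open and \emph{dense} subset of it, the first singularity is a single $C^{\frac13}$ pre-shock with a fractional series expansion to all orders. Earlier descriptions of the pre-shock for this system, including \cite{NSV}, require one steep wave of prescribed shape to dominate the data; genericity among large data was known for 1D isentropic flow \cite{CHS}. The proof rests on a time function built from the two acoustic flows. It controls the dependence of these flows on the data even when both degenerate at the same point.
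\end{abstract}

\maketitle

\section{Introduction}

A steepening compressible flow first loses smoothness at a \emph{pre-shock}, and its shape there is the Cauchy data for the shock development problem. For the 2D Euler equations in azimuthal symmetry, with vorticity and entropy, Neal, Shkoller, and Vicol \cite{NSV} determined this shape for an open set of data dominated by one steep wave of prescribed form. They found a single $C^{\frac13}$ cusp and computed the first terms of its fractional series.

This paper removes the assumptions on the size and form of the data. Unless the radial velocity itself blows up, every finite-time singularity is caused by the focusing of acoustic characteristics. An arbitrarily small smooth perturbation of the data turns it into a single stable $C^{\frac13}$ cusp (see \S~\ref{sec:prior} for a comparison with earlier work).

With no dominant wave, both acoustic families may focus, on large sets and even at the same point. We handle this by an estimate for the linearized equations that holds up to any such singularity (see \S~\ref{sec:ideas}).

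\subsection{The compressible Euler equations}

Consider an ideal gas with velocity $u$, density $\rho>0$, specific entropy $S$, and pressure $\frac1\gamma\rho^\gamma e^S$, where $\gamma>1$. Set $\alpha=\frac{\gamma-1}2$, and let $\sigma=\frac1\alpha e^{S/2}\rho^\alpha$ be the rescaled sound speed. Classical solutions obey
\begin{subequations}\label{eq:euler}
\begin{align}
\p_tu+(u\cdot\nabla)u+\alpha\sigma\nabla\sigma&=\tfrac{\alpha}{2\gamma}\sigma^2\nabla S,\\
\p_t\sigma+(u\cdot\nabla)\sigma+\alpha\sigma\operatorname{div}u&=0,\\
\p_tS+(u\cdot\nabla)S&=0.
\end{align}
\end{subequations}
The specific vorticity is $\zeta=\rho^{-1}\nabla^\perp\cdot u$. A solution on the punctured plane has \emph{azimuthal symmetry} if, in polar coordinates, $u_r/r$, $u_\theta/r$, $\sigma/r$, and $S$ are independent of $r$.

\begin{theorem}[\bf Main result, abbreviated]\label{thm:soft}
Let $\gamma>1$, and let $T_*$ be the lifespan of the solution of \eqref{eq:euler} with smooth azimuthal data satisfying $\sigma>0$. Exactly one of the following holds:
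\begin{enumerate}[label=\textup{(\Alph*)}]
\item $T_*=\infty$;
\item $T_*<\infty$ and $\int_0^{T_*}\|u_r/r\|_{L^\infty}\,dt=\infty$;
\item $T_*<\infty$, the functions $u/r$, $\sigma/r$, and $r/\sigma$ stay bounded, and the angular derivative of $(u_\theta/r,\sigma/r)$ blows up like $(T_*-t)^{-1}$.
\end{enumerate}
The data of type \textup{(C)} form an open set in $C^\infty$. For an open and dense subset of them, the solution at time $T_*$ is singular on exactly one ray $\theta=\xi_*$. Near this ray it is a smooth function of $r$ and $s=(\theta-\xi_*)^{1/3}$, with expansions to all orders
\begin{align*}
u_\theta&=r(\mathsf b_0+\mathsf b_1s+\mathsf b_2s^2+\mathsf b_3s^3+\cdots),&
\sigma&=r(\mathsf c_0\pm\mathsf b_1s\pm\mathsf b_2s^2+\mathsf c_3s^3+\cdots),
\end{align*}
where $\mathsf b_1<0$. The expansions of $u_r$, $S$, and $\zeta$ contain no $s$ or $s^2$ terms.
\end{theorem}

\subsection{Motivation and prior results}\label{sec:prior}

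Lax \cite{Lax} and John \cite{John} proved finite-time gradient blowup for 1D hyperbolic systems. In azimuthal symmetry, Buckmaster, Shkoller, and Vicol \cite{BSV} constructed stable $C^{\frac13}$ pre-shocks for isentropic flow, and Buckmaster and Iyer \cite{BI} constructed unstable $C^{\frac15}$ ones. Buckmaster, Drivas, Shkoller, and Vicol \cite{BDSV} obtained a fractional expansion at the pre-shock and used it to solve the development problem. The paper \cite{NSV}, which is our starting point, allows non-constant entropy and a non-trivial second Riemann variable. It assumes that the slope of the first Riemann variable has a unique, non-degenerate minimum $-1/\eps$ with $\eps\ll1$, and that five derivatives of the data obey bounds in powers of $\eps$.

In one space dimension, Neal, Shkoller, and Vicol \cite{NSV2} later constructed $C^{\frac1{2n+1}}$ cusps for every $n$. Anderson, Chaturvedi, and Graham \cite{ACG} obtained expansions to all orders at non-degenerate pre-shocks of general strictly hyperbolic systems; see also Li, Xu, and Yin \cite{LXY} for a class of steep data. The results of \cite{NSV2,ACG} concern perturbations of simple waves. The authors of \cite{ACG} suggest that for typical large data the first singularity is an isolated shock forming along a single characteristic, and they leave this open.

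For convex scalar laws, genericity goes back to Schaeffer \cite{Sch}. The closest result for gas dynamics is due to Chen, Hu, and Shen \cite{CHS}, who treat the 1D isentropic $p$-system on the line. For an open dense set of $C^3$ data, they show that the first singularity consists of finitely many points, each a cube-root cusp to leading order. They pass to coordinates given by the two acoustic families, in which the equations are semilinear, and apply Thom's transversality theorem.

The azimuthal system has a third family, which carries the entropy, the vorticity, and the radial velocity. Its direction field degenerates in those coordinates wherever both acoustic families focus. We prove genericity in the presence of this family, with a single blowup point and a complete expansion. The same proof covers 1D non-isentropic flow (Theorem~\ref{thm:1d}).

\subsection{New ideas}\label{sec:ideas}

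Let $\eta_\pm$ be the two acoustic flows. The function $\Phi=\eta_-^{-1}-\eta_+^{-1}$ is bounded, and along each of the three families it increases at a rate that dominates the gradients of the transversal acoustic waves. Gr\"onwall's inequality in $\Phi$, in place of $t$, therefore holds up to the blowup time with no information on the singular set (\S~\ref{sec:trans}).

We use this to compute the effect of adding a small bump $f$ to one Riemann variable. The suitably weighted Jacobian of its own flow changes by a multiple of $f'$, and the multiplier is positive at every blowup label. All other changes to the two Jacobians are $\OO(\|f\|_{L^\infty})$. A narrow bump thus decides which family breaks first, and where. A second bump makes the blowup label unique and non-degenerate (\S~\ref{sec:generic}). The solution is never continued past its blowup time.

Several tools are borrowed. The variables of \S~\ref{sec:lax} are a linear form of Lax's transformation \cite{Lax}. The lower bound on the density adapts Chen's invariant region for gradients \cite{Chen}. The differentiated Riemann variables in \S~\ref{sec:eta} come from \cite{BDSV,NSV}. Estimating time derivatives first in characteristic coordinates follows \cite{NSV2}; see also \cite{ACG}. Splitting a variation into a shift and a remainder follows Bressan and Marson \cite{BM}, and is also done in \cite{CHS}.

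\section{Azimuthal symmetry}

\subsection{The Euler equations in azimuthal symmetry}

Write $(u_r,u_\theta,\sigma,S)=(ra,rb,rc,k)$, where $a,b,c,k$ depend on $t\ge0$ and $\theta\in\TT=\R/2\pi\mathbb Z$. With $D_0=\p_t+b\p_\theta$, the system \eqref{eq:euler} becomes
\begin{subequations}\label{eq:sys}
\begin{align}
D_0a&=-a^2+b^2-\alpha c^2,\label{eq:a}\\
D_0b+\alpha c\,\p_\theta c&=-2ab+\tfrac{\alpha}{2\gamma}c^2\p_\theta k,\label{eq:b}\\
D_0c+\alpha c\,\p_\theta b&=-\gamma ac,\label{eq:c}\\
D_0k&=0.\label{eq:k}
\end{align}
\end{subequations}
The Riemann variables and acoustic speeds are
\[
w=w_+=b+c,\qquad z=w_-=b-c,\qquad
\lambda_\pm=b\pm\alpha c=\beta w_\pm+(1-\beta)w_\mp,\qquad \beta=\tfrac{\gamma+1}4 .
\]
With $D_\pm=\p_t+\lambda_\pm\p_\theta$, we have
\begin{equation}\label{eq:w}
D_\pm w_\pm=F_\pm:=-a(2b\pm\gamma c)+\tfrac{\alpha}{2\gamma}c^2\p_\theta k .
\end{equation}
The specific vorticity is $\zeta=r^{-1/\alpha}\varpi$, where $\varpi=(\alpha c)^{-1/\alpha}e^{k/(2\alpha)}(2b-\p_\theta a)$.

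\subsection{Notation}

Let $\eta_\pm(x,t)$ be the flow of $\lambda_\pm$ with $\eta_\pm(x,0)=x$, and let $\eta=\eta_+$. We call $x$ a \emph{label} and write $f\circ\eta(x,t)=f(\eta(x,t),t)$. The notation $A\lesssim B$ means $A\le CB$, while $A=\OO(B)$ means $|A|\lesssim B$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $\gamma$, and never on $x,\theta,t$. For $m=\infty$, the space $W^{m,\infty}$ consists of the functions with bounded derivatives of every order.

The reflection $(a,b,c,k)(\theta)\mapsto(a,-b,c,k)(-\theta)$ preserves \eqref{eq:sys} and exchanges the two acoustic families. Every statement about one family therefore holds for the other.

\subsection{Assumptions on the initial data}

For $4\le m\le\infty$, let
\[
\cX^m=\{(a_0,b_0,c_0,k_0)\in C^m(\TT;\R^4): c_0>0\}.
\]
We use the following standard local theory (see \cite{LY,Majda}).
\begin{enumerate}[label=(L\arabic*)]
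\item\label{L1} Each datum in $\cX^m$ has a unique maximal $C^m$ solution with $c>0$ on $\TT\times[0,T_*)$. If $T_*<\infty$, then $\|(a,b,c,k)(t)\|_{C^1}+\|1/c(t)\|_{L^\infty}$ is unbounded on $[0,T_*)$.
\item\label{L2} If $m<\infty$ and data converge in $\cX^m$ to a datum with $T_*>T$, then their solutions eventually exist on $[0,T]$, where they are bounded in $C^m$ and converge in $C^{m-1}$. A smooth family of smooth data gives a solution that is jointly smooth in $\theta$, $t$, and the parameter.
\end{enumerate}
Our only assumption is that the datum belongs to
\[
\cS^m=\Big\{\text{data in }\cX^m \text{ with } T_*<\infty\text{ and }\int_0^{T_*}\|a(t)\|_{L^\infty}\,dt<\infty\Big\}.
\]
Lemma~\ref{lem:crit} gives a sufficient condition in terms of the data alone.

\subsection{Statement of the main theorem}

Define the blowup labels and blowup locations by
\[
\cZ_\pm=\Big\{x\in\TT:\lim_{t\uparrow T_*}\p_x\eta_\pm(x,t)=0\Big\},\qquad
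\Sigma_\pm=\Big\{\lim_{t\uparrow T_*}\eta_\pm(x,t):x\in\cZ_\pm\Big\}.
\]

\begin{theorem}[\bf Main theorem]\label{thm:main}
Let $\gamma>1$ and $4\le m\le\infty$. The set $\cS^m$ is open in $\cX^m$, and $T_*$ is locally Lipschitz on it. Statements \textup{(i)--(iii)} hold for every datum in $\cS^m$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \textup{(Bounds.)} The functions $a,b,c,1/c,k,\varpi,\p_\theta a,\p_\theta k,\p_\theta\varpi$ are bounded on $\TT\times[0,T_*)$. Moreover,
\[
\|\p_\theta w_\pm(t)\|_{L^1}\le C,\qquad -\frac{C}{T_*-t}\le\p_\theta w_\pm\le C .
\]

\item \textup{(Singular set.)} The sets $\Sigma_\pm$ are compact and not both empty. Near any $\theta\notin\Sigma_+\cup\Sigma_-$, the solution is $W^{m,\infty}$ up to time $T_*$. If $x_*\in\cZ_\pm$, $I$ is a neighborhood of $\eta_\pm(x_*,T_*)$, and $\frac13<\delta\le1$, then as $t\uparrow T_*$,
\begin{equation}\label{eq:rate}
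(T_*-t)\,\p_\theta w_\pm\circ\eta_\pm(x_*,t)\to-\tfrac4{\gamma+1},\qquad
[w_\pm(\cdot,t)]_{C^{0,\delta}(I)}\gtrsim(T_*-t)^{\frac{1-3\delta}2}.
\end{equation}

\item \textup{(Cusps.)} Let $x_*\in\cZ_+$ and suppose $\xi_*=\eta(x_*,T_*)\notin\Sigma_-$. Then $\eta$ and $(w,z,k,a)\circ\eta$ belong to $W^{m,\infty}(I\times[0,T_*])$ for an interval $I$ around $x_*$. If $\eta_x(\cdot,T_*)$ vanishes at $x_*$ to a finite order at most $m-2$, this order is an even number $2n$. In that case, for $\theta$ near $\xi_*$ and $s=(\theta-\xi_*)^{\frac1{2n+1}}$,
\begin{equation}\label{eq:cusp}
w(\theta,T_*)=\mathsf W(s),\qquad \p_\theta(z,k,a,\varpi)(\theta,T_*)=\mathsf H(s),
\end{equation}
where $\mathsf W,\mathsf H\in W^{m-2n,\infty}$ and $\mathsf W'(0)<0$. The same holds with the two families exchanged.

\item \textup{(Genericity.)} Let $\cG^m\subset\cS^m$ consist of the data such that, for one choice of sign, $\cZ_\mp$ is empty, $\cZ_\pm$ is a single label $x_*$, and $\p_x^3\eta_\pm(x_*,T_*)>0$. Then $\cG^m$ is open and dense in $\cS^m$.
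\end{enumerate}
\end{theorem}

For data in $\cG^m$, part (iii) applies with $n=1$ at the only singular point. Taylor expansion of $\mathsf W$ and $\mathsf H$ gives the fractional series of the solution and of its derivatives. The case $m=\infty$ is Theorem~\ref{thm:soft}.

The data of \cite{NSV} lie in $\cG^5$, by \S\S~4 and 10 of that paper. At this regularity, \eqref{eq:cusp} gives expansions of the form stated in \cite[Theorem~2.1]{NSV}, with one more term for $z,k,a$ and two more for $\varpi$. We do not recover the bounds on the coefficients in powers of $\eps$, which are specific to those data.

Alternative (B) cannot be dropped. If $a_0=b_0=k_0=0$ and $c_0=1$, then $\p_ta=-a^2-\alpha c^2$, so $a\to-\infty$ in finite time. We do not study such implosions. We also do not obtain an expansion at points of $\Sigma_+\cap\Sigma_-$; by (iv), the data that produce such points are nowhere dense.

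In one space dimension there is no alternative (B).

\begin{theorem}\label{thm:1d}
For the 1D non-isentropic Euler equations on $\TT$, that is, \eqref{eq:b}--\eqref{eq:k} with $a\equiv0$, Theorem~\ref{thm:main} holds with $a$ and $\varpi$ omitted and with $\cS^m$ the set of all data with $T_*<\infty$.
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

After introducing our variables in \S~\ref{sec:prelim}, we proceed in three steps.
\begin{enumerate}
\item In \S~\ref{sec:initial} we bound the solution, exclude vacuum, and show that $\cS^m$ is open. In \S~\ref{sec:trans} we introduce $\Phi$ and prove (i) and \eqref{eq:rate}.
\item In \S~\ref{sec:eta} we show that the solution stays smooth along $\eta$ wherever $\p_\theta z$ stays bounded. Inverting $\eta$ in \S~\ref{sec:inv} completes (ii) and (iii).
\item In \S~\ref{sec:generic} we vary the data, and prove (iv) and the Lipschitz continuity of $T_*$.
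\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{The characteristics}

Define $J_\pm>0$ on $\TT\times[0,T_*)$ by $J_\pm\circ\eta_\pm=\p_x\eta_\pm$. Differentiating the flow equation and \eqref{eq:w} gives
\begin{equation}\label{eq:J}
D_\pm J_\pm=J_\pm\big(\beta\p_\theta w_\pm+(1-\beta)\p_\theta w_\mp\big),\qquad
D_\pm(J_\pm\p_\theta w_\pm)=J_\pm\p_\theta F_\pm .
\end{equation}
Set $\varrho=c^{1/\alpha}$ and $\nu=\gamma/\alpha=2+1/\alpha$. By \eqref{eq:c},
\begin{equation}\label{eq:rho}
D_0\varrho=-\varrho(\p_\theta b+\nu a),\qquad D_\pm\varrho=-\varrho(\p_\theta w_\mp+\nu a).
\end{equation}

\subsection{The state vector}

Define $K$, $L$, and $\Omega$ by
\begin{equation}\label{eq:KLO}
\p_\theta k=\varrho K,\qquad \p_\theta K=\varrho L,\qquad \p_\theta a=2b-\varrho\Omega,
\end{equation}
so that $\varpi=\alpha^{-1/\alpha}e^{k/(2\alpha)}\Omega$. As shown in Appendix~\ref{app},
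\begin{equation}\label{eq:KLOt}
D_0K=\nu aK,\qquad D_0\Omega=\tfrac1\alpha a\Omega+\tfrac\alpha\gamma c^2K,\qquad
D_0L=2\nu aL+\nu K\varrho^{-1}(2b-\varrho\Omega).
\end{equation}
Let $V=(a,k,K,\Omega,L)$ and $U=(w,z,V)$. A \emph{state function} is a smooth function of $U$ on $\{c>0\}$. Thus $D_0V=G(U)$ for a state function $G$. The quantities $F_\pm$, $D_\pm a$, and $D_\pm K$ are also state functions, by \eqref{eq:KLO}. Differentiating $F_\pm=-a(2b\pm\gamma c)+\frac\alpha{2\gamma}c^\nu K$, we find
\begin{equation}\label{eq:dF}
\p_\theta F_\pm=-(2a+B_\pm)\p_\theta w_\pm+B_\pm\p_\theta w_\mp+H_\pm,
\end{equation}
where
\[
B_\pm=(\tfrac\gamma2-1)a\mp\tfrac14c\varrho K,\qquad
H_\pm=-(2b\pm\gamma c)(2b-\varrho\Omega)+\tfrac\alpha{2\gamma}c^2\varrho^2L .
\]

\subsection{The variables $j_\pm$ and $p_\pm$}\label{sec:lax}

Let $g_\pm(c,a,K)$ solve the linear ODE
\begin{equation}\label{eq:g}
\alpha c\,\p_cg_\pm-(1-\beta)g_\pm=B_\pm,\qquad g_\pm|_{c=1}=0 ,
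\end{equation}
and define functions of $(x,t)$ by
\[
j_\pm=(\varrho^{1-\beta}J_\pm)\circ\eta_\pm,\qquad
p_\pm=\big(J_\pm(\p_\theta w_\pm+g_\pm)\big)\circ\eta_\pm,\qquad Y_\pm=(j_\pm,p_\pm)^{\mathsf T}.
\]

\begin{lemma}\label{lem:ode}
There are $2\times2$ matrices $\cA_\pm$ of state functions, with upper right entry $\beta\varrho^{1-\beta}$, such that
\begin{equation}\label{eq:ode}
\p_tY_\pm=\cA_\pm(U\circ\eta_\pm)\,Y_\pm .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
By \eqref{eq:J} and \eqref{eq:rho},
\begin{align*}
D_\pm(\varrho^{1-\beta}J_\pm)&=\varrho^{1-\beta}J_\pm\big(\beta\p_\theta w_\pm-(1-\beta)\nu a\big),\\
D_\pm(J_\pm g_\pm)&=J_\pm\big(\beta g_\pm\p_\theta w_\pm+[(1-\beta)g_\pm-\alpha c\,\p_cg_\pm]\p_\theta w_\mp\big)\\
&\quad+J_\pm\big(-\gamma ac\,\p_cg_\pm+\p_ag_\pm D_\pm a+\p_Kg_\pm D_\pm K\big).
\end{align*}
Add $J_\pm\p_\theta F_\pm$ to the second identity. The terms in $\p_\theta w_\mp$ cancel, by \eqref{eq:dF} and \eqref{eq:g}. What remains is a combination of $J_\pm$ and $J_\pm\p_\theta w_\pm$ with state functions as coefficients.
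\end{proof}

We write $\Xi_\pm(x,t)$ for the fundamental matrix of \eqref{eq:ode}, with $\Xi_\pm(x,0)=\mathrm{Id}$. Symbols without a sign refer to the $+$ family.

\section{Initial estimates}\label{sec:initial}

We measure the solution by
\[
\mm(t)=\sup_\theta\big(|U|+c^{-1}+\max\{\p_\theta w,\p_\theta z,0\}\big)(\theta,t).
\]
This quantity does not see negative slopes of $w$ and $z$.

\subsection{Zeroth order estimates}

\begin{proposition}\label{prop:amp}
For a datum in $\cS^m$, the functions $a,b,c$ are bounded on $\TT\times[0,T_*)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:amp}]
Constants in this proof depend on the datum, $T_*$, and $\int_0^{T_*}\|a\|_{L^\infty}dt$. By \eqref{eq:k} and \eqref{eq:KLOt}, $k$ and $K$ are bounded. Set
\[
P=\varrho e^{-k/(2\alpha)},\qquad \Pi=\tfrac{\alpha^2}\gamma Pc^2,\qquad \mathcal E=P\big(\tfrac12b^2+\tfrac\alpha{2\gamma}c^2\big).
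\]
The balance laws for mass and energy (Appendix~\ref{app}) read
\begin{equation}\label{eq:bal}
\p_tP+\p_\theta(bP)=-\nu aP,\qquad \p_t\mathcal E+\p_\theta\big(b(\mathcal E+\Pi)\big)=\OO(|a|\mathcal E).
\end{equation}
Hence $\int_\TT P\sim1$ and $\int_\TT\mathcal E\lesssim1$ on $[0,T_*)$.

Lift the solution to $\theta\in\R$. Fix $t_0<t<T_*$ and a point $(\theta,t)$. Let $\Gamma_\pm(\tau)$, $t_0\le\tau\le t$, be the backward acoustic characteristics from this point, and let $I_\tau=[\Gamma_+(\tau),\Gamma_-(\tau)]$. Mass leaves $I_\tau$ through $\Gamma_\pm$ at the rate $\alpha cP$. Energy leaves at the rate
\[
\alpha c\mathcal E\mp b\Pi=\alpha cP\Big[\tfrac12\big(b\mp\tfrac\alpha\gamma c\big)^2+\tfrac\alpha{2\gamma}\big(1-\tfrac\alpha\gamma\big)c^2\Big]\gtrsim c^3P .
\]
Let $Q=\sum_\pm\int_{\Gamma_\pm}cP\,d\tau$. Since $I_t$ is a point, \eqref{eq:bal} and Gr\"onwall's inequality give
\[
\int_{I_{t_0}}P(\cdot,t_0)\lesssim Q,\qquad \sum_\pm\int_{\Gamma_\pm}c^3P\,d\tau\lesssim\int_{I_{t_0}}\mathcal E(\cdot,t_0).
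\]
By the first bound, $I_{t_0}$ contains at most $CQ$ full periods, so the last integral is $\lesssim1+Q$. Since $P\sim c^{1/\alpha}$, H\"older's inequality yields
\[
Q\lesssim(t-t_0)^{1-\vartheta}(1+Q)^\vartheta,\qquad \vartheta=\tfrac{\alpha+1}{3\alpha+1}<1 .
\]
Thus $Q\lesssim1$, and then $Q\lesssim(T_*-t_0)^{1-\vartheta}$.

Let $M(t)$ be the supremum of $|b|+c=\max\{|w|,|z|\}$ on $\TT\times[t_0,t]$. There $|F_\pm|\lesssim M(t)(|a|+cP)$. Integrating \eqref{eq:w} along $\Gamma_\pm$, we get
\[
M(t)\le M(t_0)+CM(t)\Big(\int_{t_0}^{T_*}\|a\|_{L^\infty}\,d\tau+(T_*-t_0)^{1-\vartheta}\Big).
\]
For $t_0$ close to $T_*$, this gives $M(t)\le2M(t_0)$. Finally, $|D_0a|\le\|a\|_{L^\infty}|a|+C$, so $a$ is bounded.
\end{proof}

\subsection{Lower bound for the sound speed}

\begin{proposition}\label{prop:vac}
Let $t_0<T\le\min\{T_*,t_0+M\}$. If $\mm(t_0)\le M$ and $|a|+|b|+c\le M$ on $\TT\times[t_0,T)$, then $\mm\le C(M)$ on $[t_0,T)$.
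\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:vac}]
Constants depend only on $M$. By \eqref{eq:k} and \eqref{eq:KLOt}, $k,K,\Omega$ are bounded. Hence $B_\pm$ is bounded, and
\[
|H_\pm|/\varrho+|D_0L|\lesssim\varrho^{-1}+|L| .
\]
Let $y_\pm=\p_\theta w_\pm/\varrho$. From \eqref{eq:w}, \eqref{eq:rho}, and \eqref{eq:dF},
\begin{align*}
D_\pm y_\pm&=(\beta\varrho y_\pm+B_\pm)(y_\mp-y_\pm)+\tfrac1\alpha ay_\pm+H_\pm/\varrho,\\
D_0\varrho^{-1}&=\tfrac12(y_++y_-)+\nu a\varrho^{-1}.
\end{align*}
Fix $A=A(M)\ge1$ with $\beta A\ge|B_\pm|$, and let
\[
N(t)=\sup_\theta\max\{y_+,\,y_-,\,A/\varrho,\,L,\,-L\}.
\]
At a point where $y_\pm=N(t)$, we have $\varrho y_\pm\ge A$ and $y_\mp\le y_\pm$. The first term in the equation for $y_\pm$ is then nonpositive, so $D_\pm y_\pm\le CN$. The $D_0$ derivatives of the other three functions are at most $CN$ everywhere.

It follows that for any $\delta>0$ there is no first time at which one of the five functions reaches $(N(t_0)+\delta)e^{(C+\delta)(t-t_0)}$. So $N$ is bounded. This bounds $1/c$ and $|L|$, and it bounds $\p_\theta w_\pm$ from above.
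\end{proof}

\subsection{First derivative bounds}

\begin{proposition}\label{prop:first}
Suppose $T\le\min\{T_*,M\}$ and $\mm\le M$ on $[0,T)$. Fix a sign and a label $x$, and let $y_0=|Y_\pm(x,0)|$. There is $\kappa=\kappa(M)>0$ such that at $(x,t)$, for all $t<T$,
\begin{gather*}
\kappa y_0\le|Y_\pm|\le\kappa^{-1}y_0,\qquad j_\pm\ge\kappa y_0\min\{1,T-t\},\\
j_\pm\le\kappa y_0\quad\Longrightarrow\quad p_\pm\le-\kappa y_0\ \text{ and }\ \p_tj_\pm\le-\kappa y_0 .
\end{gather*}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
The matrices $\cA_\pm$ are bounded, so $y_0/C\le|Y_\pm|\le Cy_0$. The upper bound on $\p_\theta w_\pm$ gives $p_\pm\le Cj_\pm$. If $j_\pm\le\kappa y_0$ with $\kappa$ small, these two facts force $p_\pm\le-y_0/(2C)$. Then
\[
\p_tj_\pm=\beta(\varrho^{1-\beta}\circ\eta_\pm)p_\pm+\OO(j_\pm)\le-\kappa y_0 .
\]
So once $j_\pm\le\kappa y_0$, it keeps decreasing at least at this rate. Since it is positive on $[0,T)$, the lower bound follows.
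\end{proof}

\subsection{Bounding $T_*$}\label{sec:T}

\begin{lemma}\label{lem:crit}
For each $M$ there is $\Lambda$ with the following property. If $\mm(t_0)\le M$ and
\[
d:=-\min_\theta\min\{\p_\theta w,\p_\theta z\}(\theta,t_0)\ge\Lambda,
\]
then $T_*\le t_0+\Lambda/d$ and $\mm\le\Lambda$ on $[t_0,T_*)$. In particular, the datum lies in $\cS^m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
We may take $t_0=0$. The right sides of the transport equations for $(w,z,a,K)$ are bounded whenever these four functions are. So there is $\tau=\tau(M)\in(0,1]$ such that they are bounded by $2M$ on $[0,T)$, where $T=\min\{\tau,T_*\}$. Proposition~\ref{prop:vac} bounds $\mm$ on $[0,T)$.

At a label where the initial slope is $-d$, we have $j_\pm(x,0)\lesssim1$ and, for large $d$, $y_0\ge d/2$. Proposition~\ref{prop:first} at $t=0$ gives $T\lesssim1/d$. For large $d$ this is less than $\tau$, so $T=T_*$.
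\end{proof}

Now fix a datum in $\cS^m$. By Propositions~\ref{prop:amp} and~\ref{prop:vac}, $\mm$ is bounded by some $M$ on $[0,T_*)$. Since $y_0\sim1$, Proposition~\ref{prop:first} gives, for some $\kappa>0$,
\begin{gather}
T_*-t\lesssim j_\pm\sim\p_x\eta_\pm\lesssim1,\qquad |Y_\pm|+|\p_tY_\pm|\lesssim1,\qquad 1+|\p_\theta w_\pm|\lesssim J_\pm^{-1},\label{eq:basic}\\
j_\pm\le\kappa\quad\Longrightarrow\quad p_\pm\le-\kappa\ \text{ and }\ \p_tj_\pm\le-\kappa.\label{eq:sign}
\end{gather}
Thus $\eta_\pm$ and $Y_\pm$ extend continuously to $\TT\times[0,T_*]$, and $\cZ_\pm$ is the zero set of $j_\pm(\cdot,T_*)$. In particular, $\cZ_\pm$ and $\Sigma_\pm$ are compact. If both $\cZ_\pm$ were empty, the solution would be bounded in $C^1$, contrary to \ref{L1}.

\begin{proposition}\label{prop:open}
Each datum in $\cS^m$ is the center of a $C^4$ ball $\cN\subset\cS^4$ on which $T_*$ and $\sup_t\mm$ are bounded and \eqref{eq:basic}--\eqref{eq:sign} hold uniformly. Both $T_*$ and $j_\pm(\cdot,T_*)\in C^0(\TT)$ depend continuously on the datum in $\cN$.
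\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let $t_0=T_*-\delta$ with $\delta$ small. At a blowup label, $j_\pm\lesssim\delta$ and $p_\pm\le-\kappa$ at time $t_0$. So the number $d$ in Lemma~\ref{lem:crit} satisfies $d\gtrsim1/\delta$. By \ref{L2}, all sufficiently close data also have $d\gtrsim1/\delta$, and they have $\mm\le M+1$ on $[0,t_0]$.

By Lemma~\ref{lem:crit}, their lifespans lie in $(t_0,t_0+C\delta]$, and $\mm$ is uniformly bounded up to their blowup times. This gives $\cN$ and, as $\delta$ is arbitrary, the continuity of $T_*$. The last claim follows from \ref{L2} and the uniform bound on $\p_tj_\pm$.
\end{proof}

From now on, all data lie in such a ball $\cN$, and constants may depend on $\cN$.

\section{Transversality}\label{sec:trans}

\subsection{A time function}

Lift $\eta_\pm(\cdot,t)$ to $\R$, and define the periodic function
\[
\Phi(\theta,t)=\eta_-^{-1}(\theta,t)-\eta_+^{-1}(\theta,t).
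\]
Since $D_\pm\eta_\pm^{-1}=0$ and $\p_\theta\eta_\pm^{-1}=1/J_\pm$, we have
\begin{equation}\label{eq:Phi}
D_\pm\Phi=\frac{2\alpha c}{J_\mp},\qquad D_0\Phi=\frac{\alpha c}{J_+}+\frac{\alpha c}{J_-}.
\end{equation}
Also $\Phi(\cdot,0)=0$, and the wave speeds are bounded, so $0\le\Phi\lesssim1$. By \eqref{eq:basic},
\begin{equation}\label{eq:dom}
1+|\p_\theta w_\mp|\lesssim D_\pm\Phi,\qquad 1+|\p_\theta w|+|\p_\theta z|\lesssim D_0\Phi .
\end{equation}
In particular,
\begin{equation}\label{eq:int}
\int_0^{T_*}|\p_\theta w_\mp\circ\eta_\pm(x,t)|\,dt\lesssim1 .
\end{equation}

Fix a bound $\bar\lambda$ for $|\lambda_\pm|$ on $\cN$. A \emph{trapezoid} is a set
\[
\cT=\{(\theta,t):0\le t\le T,\ \operatorname{dist}(\theta,\xi)\le R+\bar\lambda(T-t)\},\qquad T<T_* .
\]
It contains the three backward characteristics from each of its points. For $R\ge\pi$ it is the strip $\TT\times[0,T]$.

\begin{lemma}\label{lem:gron}
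Let $f=(f_i)$ be a finite family of continuous functions on a trapezoid $\cT$, and let $|f|=\max_i|f_i|$. Let $A>0$ and $B\ge0$. Suppose that each $f_i$ is $C^1$ along the integral curves of some $D_i\in\{D_+,D_-,D_0\}$, with
\[
|D_if_i|\le A\,(B+|f|)\,D_i\Phi .
\]
Then $\sup_\cT|f|\le C\big(B+\sup_{\cT\cap\{t=0\}}|f|\big)$, where $C$ depends only on $A$ and $\cN$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gron}]
Let $Q=\sup_\cT(B+|f|)e^{-2A\Phi}$ and $Q_0=B+\sup_{\cT\cap\{t=0\}}|f|$. Integrating along the backward curve of $D_i$ gives
\[
B+|f_i|\le Q_0+AQ\int e^{2A\Phi}\,d\Phi\le Q_0+\tfrac12Qe^{2A\Phi}.
\]
Hence $Q\le2Q_0$, and the claim follows because $\Phi$ is bounded.
\end{proof}

For $f=\p_\theta V/\varrho$, identity \eqref{eq:comm} gives $D_0f=\nu af+\varrho^{-1}\p_\theta(G(U))$. By \eqref{eq:dom}, the right side is $\OO((1+|f|)D_0\Phi)$. Therefore
\begin{equation}\label{eq:V}
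|\p_\theta V|\lesssim1 .
\end{equation}
Moreover, $\int_\TT|\p_\theta w_\pm|\,d\theta\lesssim\int_\TT J_\pm^{-1}d\theta=2\pi$. Together with \eqref{eq:basic} and the bound on $\mm$, this proves Theorem~\ref{thm:main}(i).

\subsection{The blowup rate}

We prove \eqref{eq:rate} for $x_*\in\cZ_+$. By \eqref{eq:rho} and \eqref{eq:int}, $\varrho\circ\eta(x_*,t)$ has a limit $\varrho_*>0$ as $t\uparrow T_*$. Let $p_*=p(x_*,T_*)<0$. By \eqref{eq:ode}, $j(x_*,t)/(T_*-t)\to-\beta\varrho_*^{1-\beta}p_*$. Since
\[
\p_\theta w\circ\eta=(\varrho^{1-\beta}\circ\eta)\,p/j-g\circ\eta,
\]
the limit in \eqref{eq:rate} is $-1/\beta$, as claimed. The H\"older bound rests on the next lemma, which allows $\eta(x_*,T_*)\in\Sigma_-$.

\begin{lemma}\label{lem:quad}
If $x_*\in\cZ_+$, then $j(x,t)\lesssim T_*-t+(x-x_*)^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Let $Z=z\circ\eta$ and $\Psi=(U\circ\eta,Y,\Xi)$. By \eqref{eq:basic} and \eqref{eq:V}, every component of $U\circ\eta$ other than $Z$ has bounded first derivatives. By \eqref{eq:int}, $\int_0^{T_*}(|Z_x|+|Z_t|)\,dt\lesssim1$. Differentiating \eqref{eq:ode} in $x$, we see that $Y$ and $\Xi$ also have bounded first derivatives, and that
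\[
\p_t(\Xi^{-1}Y_x)=\Xi^{-1}\,\p_x\big(\cA(U\circ\eta)\big)\,Y .
\]

The derivative $\p_x(w\circ\eta)$ is a smooth function of $\Psi$. Every other component $U_i$ of $U\circ\eta$ is transported by $D_0$ or $D_-$, with a state function as source. Hence $\p_xU_i=\mu_i\p_tU_i$ plus a smooth function of $\Psi$, where $\mu_i$ is $\eta_x/(\alpha c\circ\eta)$ or half of this. So there are smooth functions $\Gamma$ and $\Gamma_i$, with $\Gamma_i(\Psi)=\OO(j)$, such that
\[
\Xi^{-1}Y_x=Y_x(x,0)+\int_0^t\Big(\Gamma(\Psi)+\sum_i\Gamma_i(\Psi)\p_tU_i\Big)d\tau .
\]
Differentiate in $x$. The term with $\Gamma$ stays bounded. For the others, integration by parts in time gives
\[
\p_x\int_0^t\Gamma_i\,\p_tU_i\,d\tau=\big[\Gamma_i\,\p_xU_i\big]_0^t+\sum_l\int_0^t\p_{\Psi_l}\Gamma_i\,\big(\p_x\Psi_l\,\p_tU_i-\p_t\Psi_l\,\p_xU_i\big)\,d\tau .
\]
The last bracket vanishes when $\Psi_l=U_i=Z$. In all other cases it is $\OO(1+|Z_x|+|Z_t|)$. We conclude that $|j_{xx}|\lesssim1+j|Z_x|$.

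Fix $t$, and let $M_h$ be the maximum of $j(\cdot,t)$ on $[x_*-h,x_*+h]$. Since $\int_\TT|Z_x|\,dx\lesssim1$, the oscillation of $j_x$ on this interval is $\OO(h+M_h)$. As $j>0$, for $|y|\le h$ we obtain
\[
j(x_*+y,t)\le j(x_*+y,t)+j(x_*-y,t)\le2j(x_*,t)+Ch(h+M_h).
\]
For small $h$ this gives $M_h\lesssim T_*-t+h^2$. For larger $h$ the claim is trivial.
\end{proof}

Take $h=(T_*-t)^{1/2}$ with $t$ close to $T_*$. On $[x_*,x_*+h]$ we have $\eta_x\lesssim h^2$. By \eqref{eq:sign}, also $\p_x(w\circ\eta)=p-\eta_x\,g\circ\eta\le-\kappa/2$ there. So $w(\cdot,t)$ drops by at least $\kappa h/2$ over an interval of length $\OO(h^3)$. This completes the proof of \eqref{eq:rate}.

\section{Estimates along $\eta$}\label{sec:eta}

\subsection{The equations along $\eta$}

The matrices $\cA_\pm$ involve $L$, and hence two derivatives of $k$. To avoid losing a derivative at top order, we use the differentiated Riemann variables of \cite{BDSV,NSV},
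\[
q_\pm=\p_\theta w_\pm\mp\tfrac1{2\gamma}c\,\p_\theta k .
\]
By \eqref{eq:qfull}, they satisfy
\begin{equation}\label{eq:q}
D_\pm q_\pm=-(\p_\theta\lambda_\pm)q_\pm+\ell_\pm,
\end{equation}
where $\ell_\pm$ is affine in $(q_+,q_-)$, with coefficients that are smooth in $(w,z,a,K,\Omega)$. Define
\[
\bP=(w,\,J_+,\,J_+q_+)\circ\eta,\qquad \bN=(z,\,q_-,\,a,\,k,\,K,\,\Omega)\circ\eta .
\]
Associate $D_i=D_-$ and $\mu_i=\eta_x/(2\alpha c\circ\eta)$ to the first two components of $\bN$. Associate $D_i=D_0$ and $\mu_i=\eta_x/(\alpha c\circ\eta)$ to the others. For any function $v$,
\begin{equation}\label{eq:mu}
(\mu_i\p_t-\p_x)(v\circ\eta)=\mu_i\,(D_iv)\circ\eta .
\end{equation}
We have $D_+(J_+q_+)=J_+\ell_+$, and $q_+$ enters $D_-q_-$ only linearly. Hence
\begin{equation}\label{eq:PN}
\p_t\bP=\mathbf f(\bP,\bN),\qquad (\mu_i\p_t-\p_x)N_i=h_i(\bP,\bN),
\end{equation}
where $\mathbf f$, $h_i$, and $\mu_i$ are smooth functions of $(\bP,\bN)$ on $\{c>0\}$, including at $\eta_x=0$.

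\subsection{Higher order estimates}

\begin{proposition}\label{prop:reg}
Consider smooth data in $\cN$ depending smoothly on a real parameter $\eps$. Fix $n\ge1$ and a value of $\eps$. Suppose that, at this value, $|\p_\theta z|\le M$ on a trapezoid $\cT$, and the $(\theta,\eps)$-derivatives of the data of order at most $n+1$ are bounded by $M$. Then the $(x,t,\eps)$-derivatives of $(\bP,\bN)$ of order at most $n$ are bounded by $C(n,M,\cN)$ on $\{(x,t):(\eta(x,t),t)\in\cT\}$.

For derivatives in $(x,t)$ alone and $n\ge3$, the same bound holds for $C^{n+1}$ data.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
By \eqref{eq:basic}, $(\bP,\bN)$ takes values in a compact subset of $\{c>0\}$. At $t=0$ we have $\eta_x=1$, so \eqref{eq:PN} bounds all derivatives of order at most $n$ there.

By \eqref{eq:Phi}, $D_+\Phi\gtrsim1$ and $\mu_i\,(D_i\Phi)\circ\eta\gtrsim1$. In view of \eqref{eq:mu}, Lemma~\ref{lem:gron} therefore bounds any finite family $f$ of functions of $(x,t)$, bounded at $t=0$, whose members each satisfy
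\begin{equation}\label{eq:crit}
|\p_tf_l|\lesssim1+|f|\qquad\text{or}\qquad|(\mu_i\p_t-\p_x)f_l|\lesssim1+|f|\ \text{ for some } i.
\end{equation}

\emph{Step 1: one time derivative.} By \eqref{eq:PN}, $\p_t\bP$ is bounded. So is $\p_t(c\circ\eta)=-(\alpha c\,\p_\theta z+\gamma ac)\circ\eta$. Hence $\p_t\mu_i$ is bounded, and
\[
(\mu_i\p_t-\p_x)\p_tN_i=\p_th_i-\p_t\mu_i\,\p_tN_i=\OO(1+|\p_t\bN|).
\]
By \eqref{eq:crit}, $\p_t\bN$ is bounded.

\emph{Step 2: derivatives in $t$ and $\eps$.} Let $\bar\p^l$ denote any derivative of order $l$ in $(t,\eps)$. Let $1\le l\le n$, assume that those of lower order are bounded, and set $E=\max|\bar\p^l(\bP,\bN)|$. By the chain rule, $\bar\p^l\mathbf f$, $\bar\p^lh_i$, and $\bar\p^l\mu_i$ are $\OO(1+E)$.

Applying $\bar\p^l$ to the equation for $N_i$ also produces the terms $\bar\p^{l'}\mu_i\;\bar\p^{l-l'}\p_tN_i$ with $1\le l'\le l$. If $l'<l$, the first factor is bounded and the second is $\OO(1+E)$. If $l'=l$, the second factor is bounded by Step~1. So \eqref{eq:crit} holds for $f=\bar\p^l(\bP,\bN)$, and $E$ is bounded.

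\emph{Step 3: derivatives in $x$.} We bound $\p_x^r\bar\p^{l-r}(\bP,\bN)$ by induction on $l\le n$ and, for fixed $l$, on $r$. Step~2 is the case $r=0$. For $r\ge1$,
\[
\p_x^r\bar\p^{l-r}N_i=\p_x^{r-1}\bar\p^{l-r}(\mu_i\p_tN_i-h_i).
\]
The right side involves derivatives of order at most $l$, with fewer than $r$ in $x$, so it is bounded. Then $\p_x^r\bar\p^{l-r}\bP$ solves a linear ODE in $t$ with bounded coefficients and bounded forcing, so it is bounded too.

For the last statement, approximate the datum in $C^{n+1}$ by smooth data and use \ref{L2} on the compact set $\cT$.
\end{proof}

\section{Inversion of $\eta$}\label{sec:inv}

Let $\xi_*=\eta(x_*,T_*)\notin\Sigma_-$, and choose $R>0$ so that $[\xi_*-R,\xi_*+R]$ misses $\Sigma_-$. The continuous function $j_-$ vanishes only on $\cZ_-\times\{T_*\}$. By compactness, $J_-\gtrsim1$ on the trapezoids with center $\xi_*$ and radius $R$, uniformly in $T<T_*$. Hence $\p_\theta z$ is uniformly bounded on them.

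Letting $T\uparrow T_*$ in Proposition~\ref{prop:reg}, we get $(\bP,\bN)\in W^{m-1,\infty}(I\times[0,T_*])$ for an interval $I$ around $x_*$. The first derivatives of $\eta$ and of $(w,z,k,a)\circ\eta$ are smooth functions of $(\bP,\bN)$, and so is $\p_\theta(z,k,a)\circ\eta$. Also,
\begin{equation}\label{eq:Vtheta}
(\alpha c\,\p_\theta V)\circ\eta=\p_t(V\circ\eta)-G(U\circ\eta).
\end{equation}
Applying this to the component $\Omega$, we conclude that on $I\times[0,T_*]$,
\begin{equation}\label{eq:reg}
\eta,\ (w,z,k,a)\circ\eta\in W^{m,\infty},\qquad \p_\theta(z,k,a,\varpi)\circ\eta\in W^{m-2,\infty}.
\end{equation}
If also $\xi_*\notin\Sigma_+$, then $\eta_x\gtrsim1$ near $x_*$, and $\eta$ has a $W^{m,\infty}$ inverse there. This completes Theorem~\ref{thm:main}(ii).

Now let $x_*\in\cZ_+$, and suppose that $\eta_x(\cdot,T_*)$ vanishes at $x_*$ to finite order at most $m-2$. Since $\eta_x\ge0$, the order is an even number $2n$. With $y=x-x_*$, Taylor's formula with integral remainder gives
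\[
\eta(x,T_*)-\xi_*=y^{2n+1}h(y),\qquad \eta_x(x,T_*)=y^{2n}h_1(y),
\]
where $h,h_1\in W^{m-2n-1,\infty}$ and $h_1(0)=(2n+1)h(0)>0$. For $\theta=\eta(x,T_*)$, the variable $s=(\theta-\xi_*)^{\frac1{2n+1}}$ satisfies
\[
s=y\,h(y)^{\frac1{2n+1}},\qquad \frac{ds}{dy}=\frac{h_1(y)}{2n+1}\,h(y)^{-\frac{2n}{2n+1}} .
\]
Thus $y\mapsto s$ is a $W^{m-2n,\infty}$ diffeomorphism near $0$.

The identity $\p_x(v\circ\eta)=\eta_x\,\p_\theta v\circ\eta$ for $v=z,k,a,\varpi$ persists at $t=T_*$. So the limits of $\p_\theta v\circ\eta$ give the derivatives of $v(\cdot,T_*)$. Composing \eqref{eq:reg} with $s\mapsto y$ now yields \eqref{eq:cusp}. Finally,
\[
\mathsf W'(0)=p(x_*,T_*)\,h(0)^{-\frac1{2n+1}}<0
\]
by \eqref{eq:sign}. This proves Theorem~\ref{thm:main}(iii).

\section{Variation of the initial data}\label{sec:generic}

\subsection{The linearized estimate}

Consider a smooth family of smooth data in $\cN$, with parameter $\eps$, initial state $U_0$, and lifespan $T(\eps)$. The functions $Y_\pm$ now depend on $(x,t,\eps)$.

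\begin{lemma}\label{lem:lin}
For $t<T(\eps)$,
\[
\p_\eps Y_\pm(x,t)=\Xi_\pm(x,t)\,\p_\eps Y_\pm(x,0)+\OO\big(\|\p_\eps U_0\|_{L^\infty}\big),
\]
with a constant that depends only on $\cN$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let a dot denote $\p_\eps$ at fixed $(\theta,t)$. Define the shifts $\chi_\pm$ by $\chi_\pm\circ\eta_\pm=\p_\eps\eta_\pm$, and let $\cV_\pm=\p_\eps+\chi_\pm\p_\theta$. In the coordinates $(x,t,\eps)$ of $\eta_\pm$, the fields $\cV_\pm$ and $D_\pm$ are $\p_\eps$ and $\p_t$, so they commute. With $v_\pm=\cV_\pm w_\pm$, we obtain
\[
D_\pm\chi_\pm=\cV_\pm\lambda_\pm,\qquad D_\pm v_\pm=\cV_\pm F_\pm,\qquad D_0\dot V=G'(U)\dot U-\dot b\,\p_\theta V .
\]
Let $E=\max\{|\chi_+|,|\chi_-|,|v_+|,|v_-|,|\dot V|\}$. We have
\[
\cV_\pm w_\mp=v_\mp+(\chi_\pm-\chi_\mp)\p_\theta w_\mp,\qquad
\cV_\pm V=\dot V+\chi_\pm\p_\theta V,\qquad \dot w_\pm=v_\pm-\chi_\pm\p_\theta w_\pm .
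\]
By \eqref{eq:dom} and \eqref{eq:V}, it follows that $|\cV_\pm U|\lesssim E\,D_\pm\Phi$ and $|\dot U|\lesssim E\,D_0\Phi$. Since $\chi_\pm=0$ at $t=0$, Lemma~\ref{lem:gron} with $B=0$ gives $E\lesssim\|\p_\eps U_0\|_{L^\infty}$. Consequently,
\[
\int_0^t|\p_\eps(U\circ\eta_\pm)|\,d\tau=\int_0^t|\cV_\pm U|\circ\eta_\pm\,d\tau\lesssim\|\p_\eps U_0\|_{L^\infty}.
\]
Now differentiate \eqref{eq:ode} in $\eps$ and apply Duhamel's formula.
\end{proof}

It follows that $T(\eps)$ is Lipschitz. Indeed, suppose that $|\p_\eps j_\pm|\le C_1$ for $\eps\in[\eps_1,\eps_2]$. Let $T$ attain its minimum over this interval at $\eps'$, and let $x\in\cZ_\pm$ be a blowup label for $\eps'$. For $t<T(\eps')$ and every $\eps$ in the interval, \eqref{eq:basic} gives
\[
T(\eps)-t\lesssim j_\pm(x,t,\eps)\le j_\pm(x,t,\eps')+C_1(\eps_2-\eps_1).
\]
Letting $t\uparrow T(\eps')$, we find that $T$ oscillates by $\OO(C_1(\eps_2-\eps_1))$.

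On a segment joining two smooth data in $\cN$, parametrized by $[0,1]$, we may take $C_1$ to be a constant times their $C^2$ distance. By density and continuity, $T_*$ is Lipschitz on $\cN$.

\subsection{Perturbing one Riemann variable}

Given a smooth datum in $\cN$ and $f\in C^\infty(\TT)$, define the \emph{$f$-family} through it by
\begin{equation}\label{eq:family}
w_0^\eps=w_0+\eps f,\quad z_0^\eps=z_0,\quad a_0^\eps=a_0,\quad
\p_\theta k_0^\eps=\varrho_0^\eps\Big(K_0-\frac{\int_\TT\varrho_0^\eps K_0}{\int_\TT\varrho_0^\eps}\Big),\quad k_0^\eps(0)=k_0(0).
\end{equation}
The subtracted constant makes $k_0^\eps$ periodic, and it vanishes at $\eps=0$. Up to a shift in $\eps$, this family is also the $f$-family through any of its members.

The entropy is chosen so that $K_0^\eps-K_0$ is independent of $\theta$. Hence $L_0^\eps=\p_\theta K_0/\varrho_0^\eps$ involves no derivative of $f$. As long as the data stay in $\cN$, we have $\|\p_\eps U_0\|_{L^\infty}\lesssim\|f\|_{L^\infty}$ and
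\[
\p_\eps Y_+(x,0)=(0,f'(x))^{\mathsf T}+\OO(\|f\|_{L^\infty}),\qquad \p_\eps Y_-(x,0)=\OO(\|f\|_{L^\infty}).
\]
Let $\Xi_{12}$ and $\Xi_{22}$ be the entries of the second column of $\Xi_+$. Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:key}
\p_\eps j_+=\Xi_{12}\,f'(x)+\OO(\|f\|_{L^\infty}),\qquad \p_\eps j_-=\OO(\|f\|_{L^\infty}).
\end{equation}
The Wronskian of $Y_+$ and this column is
\[
j_+\Xi_{22}-p_+\Xi_{12}=j_+(x,0)\det\Xi_+\gtrsim1 .
\]
By \eqref{eq:basic} and \eqref{eq:sign}, after decreasing $\kappa$ we therefore have
\begin{equation}\label{eq:pos}
j_+\le\kappa\quad\Longrightarrow\quad \Xi_{12}\ge\kappa .
\end{equation}

\subsection{Localizing the blowup}

\begin{lemma}\label{lem:loc}
Take a smooth datum in $\cN$, a label $x_*\in\cZ_+$, and an open interval $I\ni x_*$. There are smooth data, arbitrarily close to it in $C^\infty$, with $\cZ_-=\emptyset$ and $\cZ_+\subset I$.
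\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Choose $f\in C_c^\infty(I)$ with $f'(x_*)=-1$ and $\|f\|_{L^\infty}\le\delta$, where $\delta$ is small in terms of $\cN$. Consider the $f$-family for $0\le\eps\le\eps_0$, and let $\underline T=\min_{[0,\eps_0]}T$.

If $\eps_0$ is small and $t<\underline T$ is close to $\underline T$, then $j_+(x_*,t,\eps)\le\kappa$ for all $\eps\in[0,\eps_0]$. This follows from \eqref{eq:key} and the continuity of $T$. For such $t$, \eqref{eq:key} and \eqref{eq:pos} give $\p_\eps j_+(x_*,t,\eps)\le-\kappa/2$, so
\[
0<j_+(x_*,t,\eps_0)\le C(T(0)-t)-\tfrac12\kappa\eps_0 .
\]
Hence $T(0)-\underline T\gtrsim\eps_0$. By \eqref{eq:basic}, there is $\kappa_1>0$, depending only on $\cN$, such that $j_\pm(x,t,0)\ge\kappa_1\eps_0$ for all $x$ and all $t\le\underline T$.

Pick $\eps\in[0,\eps_0]$ with $T(\eps)=\underline T$. By \eqref{eq:key},
\[
j_-(x,\underline T,\eps)\ge(\kappa_1-C\delta)\eps_0>0\qquad\text{for all }x .
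\]
The same bound holds for $j_+$ when $x\notin I$, because $f'(x)=0$ there. Since $f$ is fixed and $\eps_0$ is arbitrarily small, the lemma follows.
\end{proof}

\subsection{Openness of $\cG^m$}\label{sec:Gopen}

By Proposition~\ref{prop:open}, the condition $\cZ_-=\emptyset$ is open in $C^4$. So is the condition $\cZ_+\subset I$, for any open interval $I$. By \eqref{eq:sign}, $j_-(x,t)\ge\min\{\kappa,j_-(x,T_*)\}$. Thus, near a datum with $\cZ_-=\emptyset$, the function $\p_\theta z$ is uniformly bounded on $\TT\times[0,T_*)$. There Proposition~\ref{prop:reg} with $n=3$ bounds $j_{xxt}$ uniformly. With \ref{L2}, this shows that $j_{xx}(\cdot,T_*)\in C^0(\TT)$ depends continuously on the datum.

At a zero of the nonnegative function $j(\cdot,T_*)$, we have $j_x=0$ and $j_{xx}=(\varrho^{1-\beta}\circ\eta)\,\eta_{xxx}$. Take a datum in $\cG^m$ with $\cZ_+=\{x_*\}$, and a small open interval $I\ni x_*$ with $j_{xx}(\cdot,T_*)>0$ on $\bar I$. For nearby data, $\cZ_-=\emptyset$, $\emptyset\ne\cZ_+\subset I$, and $j_{xx}(\cdot,T_*)>0$ on $I$. A nonnegative strictly convex function has at most one zero, so these data lie in $\cG^m$.

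\subsection{Density of $\cG^m$}

Smooth data are dense in the open set $\cS^m$. It therefore suffices to show that $\cG^\infty$ meets every nonempty open subset of $\cS^\infty$. By reflection, Lemma~\ref{lem:loc}, and \S~\ref{sec:Gopen}, we may shrink such a subset to a nonempty open set $\cN'\subset\cN$ on which the data are bounded in $C^5$, $\cZ_-=\emptyset$, and $\p_\theta z$ is uniformly bounded. Constants may now depend on $\cN'$.

\emph{Step 1: the perturbation.} Let $x_*$ be a blowup label of some datum in $\cN'$. Fix $\varphi\in C_c^\infty(-2,2)$ with $\varphi''=1$ on $[-1,1]$. For small $\delta>0$, set
\[
f(x)=\delta\,\varphi\Big(\frac{x-x_*}\delta\Big),\qquad I=(x_*-\delta,x_*+\delta).
\]
For the $f$-family through any datum in $\cN'$, let $\mathcal R=j_\eps-\Xi_{12}f'$, evaluated at $\eps=0$. We claim that, uniformly in $t$,
\begin{equation}\label{eq:R}
\|\mathcal R(\cdot,t)\|_{L^\infty}\lesssim\delta,\qquad \|\p_x^3\mathcal R(\cdot,t)\|_{L^\infty}\lesssim\|f\|_{C^5}\lesssim\delta^{-4}.
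\end{equation}
The first bound is \eqref{eq:key}. For the second, apply Proposition~\ref{prop:reg} with $n=4$ to the family generated by $f/\|f\|_{C^5}$. Rescaling $\eps$ gives $|\p_x^3j_\eps|\lesssim\|f\|_{C^5}$. The same proposition, with \eqref{eq:Vtheta} for the component $K$, bounds three derivatives of $L\circ\eta$, and hence of $U\circ\eta$. By \eqref{eq:ode}, $\Xi_{12}$ then has three bounded $x$-derivatives. This proves \eqref{eq:R}.

Interpolating in \eqref{eq:R} gives $|\p_x\mathcal R|\lesssim\delta^{2/3}\delta^{-4/3}$. Hence, for $x\in I$,
\[
j_{x\eps}=\delta^{-1}\Xi_{12}+\OO(\delta^{-2/3}),\qquad |j_\eps|+|j_x|+|j_{xt}|\lesssim1 .
\]
If the datum has $\cZ_+\subset I$, then $j(\cdot,T_*)\lesssim\delta$ on $I$. So $j_t\le-\kappa$ and $\Xi_{12}\ge\kappa$ there, by \eqref{eq:sign} and \eqref{eq:pos}. We can therefore fix $\delta$, depending only on $\cN'$, so that every such datum satisfies
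\begin{equation}\label{eq:det}
j_t\le-\kappa,\qquad j_t\,j_{x\eps}-j_\eps\,j_{xt}\le-1\qquad\text{on }I\times\{T_*\}.
\end{equation}

By Lemma~\ref{lem:loc}, some datum in $\cN'$ has $\cZ_+\subset I$. Consider the $f$-family through it. For $|\eps|\le\eps_0$ with $\eps_0$ small, its members lie in $\cN'$ and have $\cZ_+\subset I$. So \eqref{eq:det} holds at $t=T(\eps)$ for each of them. We show that almost every member lies in $\cG^\infty$. From here on, constants may depend on this family.

\emph{Step 2: Taylor's formula up to the blowup time.} Let
\[
\mathcal D=\{(x,t,\eps):|\eps|\le\eps_0,\ 0\le t\le T(\eps)\}.
\]
By Proposition~\ref{prop:reg}, $j$ has bounded derivatives of every order in the interior of $\mathcal D$. Since $T$ is Lipschitz and positive, any two points $X,X'\in\mathcal D$ are joined through the interior by a path of length $\OO(|X-X'|)$. So $j$ and its derivatives extend to Lipschitz functions on $\mathcal D$. Integrating along the path gives
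\begin{equation}\label{eq:taylor}
v(X')=v(X)+\nabla v(X)\cdot(X'-X)+\OO(|X'-X|^2)\qquad\text{for }v=j\text{ and }v=j_x .
\end{equation}

\emph{Step 3: uniqueness.} The Lipschitz function $T$ is differentiable at almost every $\eps\in(-\eps_0,\eps_0)$. Fix such an $\eps$ and one of its blowup labels $x$. The function $\eps'\mapsto j(x,T(\eps'),\eps')$ is nonnegative and vanishes at $\eps'=\eps$. By \eqref{eq:taylor}, it follows that
\[
(j_\eps/j_t)(x,T(\eps),\eps)=-T'(\eps).
\]
By \eqref{eq:det}, the left side is strictly decreasing in $x\in I$. Hence there is only one blowup label.

\emph{Step 4: non-degeneracy.} Call $X=(x,T(\eps),\eps)$ \emph{degenerate} if $j=j_x=j_{xx}=0$ at $X$. Let $X$ and $X'$ be degenerate, and write $X'-X=(\Delta x,\Delta t,\Delta\eps)$. Then $|\Delta t|\lesssim|\Delta\eps|$, and \eqref{eq:taylor} gives
\[
\begin{pmatrix}j_t&j_\eps\\ j_{xt}&j_{x\eps}\end{pmatrix}\!(X)\begin{pmatrix}\Delta t\\ \Delta\eps\end{pmatrix}=\OO\big(|\Delta x|^2+|\Delta\eps|^2\big).
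\]
By \eqref{eq:det}, this matrix has a bounded inverse. After decreasing $\eps_0$, we get $|\Delta\eps|\lesssim|\Delta x|^2$.

Split $I$ into $N$ equal intervals. The parameters $\eps$ that have a degenerate point over any one of them lie in an interval of length $\OO(N^{-2})$. The set of all parameters with a degenerate point thus has outer measure $\OO(1/N)$ for every $N$, so it is null.

By Steps~3 and~4, almost every small $\eps$ gives a datum in $\cG^\infty\cap\cN'$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Delete $a$ and $\Omega$ from $V$, $U$, and $\bN$. Set $a=0$, and replace $2b-\varrho\Omega$, which stands for $\p_\theta a$, by $0$ throughout. Equation \eqref{eq:a} was used only to evolve and bound the two deleted variables. All other identities and arguments are unchanged.
\end{proof}

\appendix
\section{Basic identities}\label{app}

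By \eqref{eq:rho}, every function $v$ satisfies
\begin{equation}\label{eq:comm}
D_0(\varrho^{-1}\p_\theta v)=\varrho^{-1}\p_\theta D_0v+\nu a\,\varrho^{-1}\p_\theta v .
\end{equation}
Taking $v=k$ and $v=K$ gives the equations for $K$ and $L$ in \eqref{eq:KLOt}. From \eqref{eq:b}, \eqref{eq:a}, and \eqref{eq:comm},
\begin{align*}
(D_0-\nu a)(2b/\varrho)&=\varrho^{-1}\big(2b\,\p_\theta b-2\alpha c\,\p_\theta c-4ab+\tfrac\alpha\gamma c^2\p_\theta k\big),\\
(D_0-\nu a)(\p_\theta a/\varrho)&=\varrho^{-1}\big(2b\,\p_\theta b-2\alpha c\,\p_\theta c-2a\,\p_\theta a\big).
\end{align*}
Their difference is the equation for $\Omega$.

Next, we have
\[
D_\pm\p_\theta k=-\p_\theta b\,\p_\theta k\pm\alpha c\,\p_\theta^2k,\qquad D_\pm c=-\gamma ac-\alpha c\,\p_\theta w_\mp .
\]
When these are combined with the derivative of \eqref{eq:w}, the terms in $\p_\theta^2k$ cancel, leaving
\begin{equation}\label{eq:qfull}
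\begin{aligned}
D_\pm q_\pm={}&-\p_\theta\lambda_\pm\,\p_\theta w_\pm-\p_\theta\big(a(2b\pm\gamma c)\big)+\tfrac\alpha\gamma c\,\p_\theta c\,\p_\theta k\\
&\pm\tfrac1{2\gamma}c\,\p_\theta k\,\big(\gamma a+\alpha\p_\theta w_\mp+\p_\theta b\big).
\end{aligned}
\end{equation}
With \eqref{eq:KLO}, this has the form \eqref{eq:q}.

Finally, the functions $P$ and $\Pi$ of Proposition~\ref{prop:amp} satisfy
\[
D_0P=-P(\p_\theta b+\nu a),\qquad PD_0b+\p_\theta\Pi=-2abP,\qquad D_0\Pi=-\gamma\Pi\,\p_\theta b-(\nu+2\gamma)a\Pi .
\]
Since $\mathcal E=\frac12Pb^2+\frac{\Pi}{\gamma-1}$, these identities give \eqref{eq:bal}.

\end{document}
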